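\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{On the Distortion of Voting \\ with a Single Representative Candidate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study elections in which voters and candidates lie in an unknown metric space, and voters rank the candidates by distance. The distortion of a voting rule is the ratio between the winner's average distance to the voters and that of the best candidate. When the candidates are arbitrary, every rule has worst-case distortion at least $2.11$, and every rule that uses only pairwise vote counts has distortion at least $3$. Sortition, which appoints a random citizen without any vote, has distortion $2$.

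Our main result is that a hybrid is better than both. If \emph{one} citizen, drawn at random from the voters, is added to an arbitrary slate of candidates, then a rule based on pairwise vote counts achieves expected distortion at most $(1+\sqrt7)/2<1.823$, in every metric space and for every number of candidates. In particular, voting beats sortition by a constant factor in the model of Cheng, Dughmi, and Kempe, where all candidates are drawn i.i.d.\ from the voters. On the other hand, no rule has expected distortion below $8/5$ in that model once there are many candidates. We also improve both the upper and the lower bounds on randomized distortion for decisive voters and for peer selection.
\end{abstract}

\section{Introduction} \label{sec:intro}

The metric distortion framework \cite{ABEPS} views a voting rule as an approximation algorithm with limited information. Voters and candidates are points of a metric space, and the goal is to elect a candidate whose average distance to the voters is small. The rule sees only how each voter ranks the candidates.

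For adversarially chosen candidates, the power of voting rules is now known almost exactly. The best deterministic distortion is $3$ \cite{ABEPS,GHS}. For randomized rules, Charikar and Ramakrishnan \cite{CR} proved a lower bound of $2.1126$. A series of upper bounds \cite{CRWW,Frank,Ye,Shah} has led to the value $2.1248$ of Cai et al.~\cite{Cai}. \emph{Tournament rules}, which see only the fraction of voters preferring $i$ to $j$ for each pair $i,j$, cannot beat $3$, even with randomization \cite{GKM}.

Any substantial further gain must therefore come from changing who runs for office. Cheng, Dughmi, and Kempe \cite{CDK17,CDK18} initiated the study of \emph{representative} candidates, who are drawn i.i.d.\ from the voters. For two such candidates, they showed that the expected distortion of majority voting lies between $3/2$ and a constant slightly below $2$ \cite{CDK17}. For many candidates, they characterized the positional rules with constant expected distortion, and reported a bound of $16$ for Borda Count \cite{CDK18}. They closed by proposing the study of hybrids between elections and \emph{sortition}, the selection of office holders by lot.

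Sortition sets a demanding standard. By the triangle inequality, appointing a random citizen has expected distortion at most $2$. This is better than any worst-case guarantee for elections, and it uses no ballots at all. To the best of our knowledge, no published rule improves on it by a constant for arbitrarily many representative candidates. This leaves two basic questions. Can voting beat the lot? If so, how much of the slate has to be representative?

Our main result (Theorem~\ref{thm:main}) shows that voting does beat the lot, and that \emph{one} representative candidate is enough. Fix any slate of candidates, and then add one citizen drawn at random from the voters. We give a tournament rule whose expected distortion is at most
\[
\frac{1+\sqrt7}{2} \;<\; 1.823 .
\]
Thus, one additional name on the ballot lowers the guarantee for tournament rules from $3$ to less than $2$. The rule solves a small linear program, and it elects either the citizen or a candidate whom at least half of the voters prefer to the citizen.

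The second part of Theorem~\ref{thm:main} limits what representativeness can achieve. Even if \emph{all} candidates are representative, no rule guarantees less than $8/5$ when there are many of them. So the optimal guarantee lies in $[1.6,1.823]$, whether one candidate is representative or all are. We do not determine its exact value.

Our results also apply to two standard worst-case models. For $\alpha$-decisive voters, Anshelevich and Postl \cite{AP} showed that Random Dictatorship has distortion at most $2+\alpha$, and Gkatzelis, Halpern, and Shah \cite{GHS} proved a lower bound approaching $(3+\alpha)/2$. For $\alpha=0$, we narrow the interval $[3/2,2]$ to $[1.6,1.823]$. Our upper bound improves on both $2+\alpha$ and $2.1248$ for all $\alpha\le 0.39$. For peer selection, in which the voters and the candidates are the same people \cite{GHS,CS}, we obtain the interval $[1.577,1.823]$.

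Several ingredients have precedents. The idea of answering an adversary's distribution over candidates with a copy of that distribution underlies maximal lotteries \cite{Kreweras,Fishburn}, which Charikar et al.~\cite{CRWW} brought to metric distortion. Berger et al.~\cite{BFGT} bound distortion in terms of the distance between a predicted candidate and the optimum; our citizen can be viewed as such a prediction. The feature that we exploit is that the error of this prediction has the same distribution as a voter's distance to the optimum. Cyclic profiles are a common tool for lower bounds (see, e.g., \cite{GKM}). Caragiannis, Micha, and Peters \cite{CMP} study a complementary use of the lot, in which the voters are sampled and the candidates are fixed.

\section{Preliminaries} \label{sec:prelim}

\subsection{Voters, Candidates, and Rankings}

We use the model of \cite{CDK18}. The voters form a probability distribution $q$ on a metric space $(\Omega,d)$. It may have point masses, so finite electorates are included. We assume that distances and rankings are measurable, and that average distances are finite. We write $x_+=\max(x,0)$.

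There is a finite set $C$ of candidates, each located at a point of $\Omega$; several candidates may share a location. Each voter $v$ has a strict ranking $\succ_v$ of $C$ which is \emph{consistent} with $d$, meaning that $i\succ_v j$ implies $d(v,i)\le d(v,j)$. Ties are broken arbitrarily, subject to voters at one location having one ranking. We let
\[
P_{ij}=\Pr_{v\sim q}[i\succ_v j],
\]
so that $P_{ii}=0$, and $P_{ij}+P_{ji}=1$ for $i\neq j$.

\subsection{Voting Rules and Distortion}

A \emph{voting rule} receives the fraction of voters holding each ranking, and it selects a possibly random winner $w\in C$. A \emph{tournament rule} uses the ballots only through the numbers $P_{ij}$. The \emph{cost} of a candidate or location $i$ is $c_i=\E_{v\sim q}[d(v,i)]$. The \emph{distortion} of an outcome is $c_w/\min_{i\in C}c_i$, with $0/0=1$. The \emph{expected distortion} averages this ratio over the randomness of the rule and of the candidates.

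A candidate is \emph{representative} if its location is drawn from $q$, independently of all other candidates. We consider two ways of forming $C$.

\begin{definition}[Hybrid and Fully Representative Elections]
In a \emph{hybrid election}, $C$ consists of an arbitrary nonempty slate $C_0$, which may depend on $d$ and $q$, and one representative candidate $a$, called the \emph{citizen}. The rule knows which candidate is the citizen. In a \emph{fully representative election}, $C$ consists of $n\ge2$ representative candidates.
\end{definition}

We also refer to two models with fixed candidates and finitely many voters. The voters are \emph{$\alpha$-decisive} if each voter's distance to her first choice is at most $\alpha$ times her distance to her second choice. In \emph{peer selection}, the voters have equal weight, they are exactly the candidates, and each ranks herself first. Voters in peer selection are $0$-decisive.

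\subsection{Truncated Costs}

Our analysis needs a version of the cost that discounts distant voters. For a candidate $o$, let $Q_o$ be the largest $s$ such that $\Pr_{v\sim q}[d(v,o)\ge s]\ge\frac12$. This is a median of $d(v,o)$. For $m\ge0$, define
\begin{equation} \label{eq:G}
G_o(m)=\Big(\E_{v\sim q}\big[\min\big(2d(v,o)-m,\;2Q_o\big)\big]\Big)_+ .
\end{equation}

\begin{lemma} \label{lem:facts}
For all candidates $o$ and $o'$:
\begin{enumerate}
\item $G_o$ is non-increasing and $1$-Lipschitz, and $G_o(m)\le(2c_o-m)_+$.
\item $G_{o'}(0)\le G_o(0)+2d(o,o')$.
\item $\E_{u\sim q}[G_o(d(u,o))]\le c_o$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is immediate from \eqref{eq:G}. The second holds because $d(v,o')\le d(v,o)+d(o,o')$ for all $v$, and hence also $Q_{o'}\le Q_o+d(o,o')$.

For the third part, drop the subscript $o$, and let $r=d(v,o)$ for $v\sim q$. Denote the expectation in \eqref{eq:G} by
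\[
\psi(m)=2c-m-\E[(2r-m-2Q)_+].
\]
Since $r\ge Q$ with probability at least $\frac12$, we have $\psi(Q)\ge\frac12Q-\frac12Q=0$. As $\psi$ is non-increasing, $G(m)=\psi(m)$ for all $m\le Q$.

Let $\rho:(0,1)\to[0,\infty)$ be the quantile function of $r$. Then $\rho\le Q$ on $(0,\frac12)$ and $\rho\ge Q$ on $(\frac12,1)$. Writing $R=\int_0^{1/2}\rho(s)\,ds$, we get $R+Q/2\le c$, and so $R+Q\le2c$. We use $G(\rho(s))=\psi(\rho(s))$ for $s<\frac12$, and the first part for $s>\frac12$:
\begin{align*}
\int_0^1G(\rho(s))\,ds
&\le \E[(2c-r)_+]-\E\Big[\int_0^{1/2}(2r-\rho(s)-2Q)_+\,ds\Big]\\
&\le c+\E[(r-2c)_+]-\E[(r-R-Q)_+]\;\le\;c. \qedhere
\end{align*}
\end{proof}

\section{The Main Result} \label{sec:main}

\begin{theorem} \label{thm:main}
\begin{enumerate}
\item There is a tournament rule whose expected distortion is at most $(1+\sqrt7)/2$ in every hybrid election.
\item For every $\delta>0$, there is an $n_0$ such that for all $n\ge n_0$, every voting rule has expected distortion at least $8/5-\delta$ in some fully representative election with $n$ candidates. Every voting rule also has expected distortion at least $8/5-\delta$ in some hybrid election.
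\end{enumerate}
\end{theorem}

The two parts are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. The following consequences are derived in Section~\ref{sec:cor}.

\begin{corollary} \label{cor:main}
\begin{enumerate}
\item There is a tournament rule whose expected distortion is at most $(1+\sqrt7)/2$ in every fully representative election, for all $n\ge2$.
\item There is a voting rule whose expected distortion is at most $(1+\sqrt7)/2+2\alpha/\sqrt7$ whenever the voters are $\alpha$-decisive. For $\alpha=0$, no rule guarantees a constant smaller than $8/5$.
\end{enumerate}
\end{corollary}

The upper bound for $\alpha=0$ covers peer selection. The lower bound does not, because its instance has candidates who do not vote. A related instance, given in Section~\ref{sec:peer}, yields the following.

\begin{proposition} \label{prop:peer}
In peer selection, no rule guarantees an expected distortion smaller than $1+1/\sqrt3>1.577$.
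\end{proposition}

The upper bounds of \cite{CDK18} compare the winner with the best \emph{location} in $\Omega$. No such comparison can give a constant below $2$: if all voters and candidates are spread over the leaves of a large star, then every candidate costs almost twice as much as the center. Our proof must therefore use the fact that the best \emph{candidate} appears on the ballots.

\subsection{The Upper Bound} \label{sec:upper}

Let $o$ be the best candidate of the slate, and let $m=d(a,o)$. Since $a$ is representative, $\E[m]=c_o$. The citizen serves as a yardstick: if a voter prefers $j$ to $a$, then her distance to $j$ exceeds her distance to $o$ by at most $m$. Thus, if everybody ranked the citizen last, a maximal lottery would lose at most $m/2$ compared with $o$, giving distortion $3/2$. The yardstick fails for voters who prefer $a$ to $j$. However, if the plausible choices for $o$ are often ranked below $a$, then electing $a$ loses noticeably less than $m$. Our rule balances these two options.

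Throughout, let
\[
\gamma=\frac{2}{\sqrt7}\approx0.756,\qquad
\beta=\frac{3}{2\sqrt7}-\frac12\approx0.067,\qquad\text{so that}\qquad
1+\gamma+\beta=\frac{1+\sqrt7}{2}.
\]

\begin{definition}[Citizen Lottery] \label{def:rule}
Fix a candidate $a\in C$. Let $t_j=P_{ja}$ for $j\in C$, and let $J=\{j\in C\mid t_j\ge\frac12\}$. (Thus $t_a=0$ and $a\notin J$.) A \emph{citizen lottery for $a$} is a probability distribution $p$ on $J\cup\{a\}$ such that
\begin{align}
p_a\,t_i+\sum_{j\in J}p_j\,\frac{P_{ij}}{t_j}&\le\gamma\qquad\text{for all }i\in C, \label{eq:lp1}\\
\sum_{j\in J}p_j\,\frac{1-t_j}{t_j}&\le\beta. \label{eq:lp2}
\end{align}
\end{definition}

The rule draws the winner from a citizen lottery for the citizen $a$, say the lexicographically first one. This lottery depends only on the numbers $P_{ij}$, and it can be found by linear programming. The next lemma, proved in Section~\ref{sec:exists}, shows that the rule is well defined.

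\begin{lemma} \label{lem:exists}
For every profile and every $a\in C$, there is a citizen lottery for $a$.
\end{lemma}

The coefficients in \eqref{eq:lp1} and \eqref{eq:lp2} come from the following bounds on the costs of individual candidates.

\begin{lemma} \label{lem:pair}
Let $a,o\in C$ be arbitrary, possibly equal, and let $m=d(a,o)$. Then $c_a-c_o\le m\,t_o$, and for all $j\in J$,
\begin{equation} \label{eq:pair}
t_j\,(c_j-c_o)\;\le\; m\,P_{oj}+(1-t_j)\,G_o(m).
\end{equation}
\end{lemma}

\begin{proof}
Write $r_v=d(v,o)$. The difference $d(v,a)-r_v$ is at most $m$, and it can be positive only if $o\succ_v a$. This proves the first claim.

For \eqref{eq:pair}, we may assume that $j\ne o$. Let $h=(d(o,j)-m)_+$. The difference $d(v,j)-r_v$ is at most $0$ if $j\succ_v o$. It is at most $m$ if $j\succ_v a$, since then $d(v,j)\le d(v,a)\le r_v+m$. In all cases, it is at most $d(o,j)\le m+h$. Averaging over the voters,
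\begin{equation} \label{eq:excess}
c_j-c_o\le m\,P_{oj}+(1-t_j)\,h .
\end{equation}
If $h=0$, this implies \eqref{eq:pair}. So assume that $h>0$, i.e., $d(o,j)=m+h$. We apply the triangle inequality $d(o,j)\le r_v+d(v,j)$ to two groups of voters.
\begin{itemize}
\item If $j\succ_v a$, then $m+h\le2r_v+m$, so $h\le2r_v$. These voters have mass $t_j\ge\frac12$, and therefore $h\le2Q_o$.
\item If $j\succ_v o$, then $m+h\le2r_v$.
\end{itemize}
Consequently, every voter $v$ satisfies
\[
h\cdot\one[j\succ_v a]+m\cdot\one[j\succ_v o]\;\le\;\min(2r_v,\;m+2Q_o).
\]
Averaging over the voters and subtracting $m$ gives $t_jh-mP_{oj}\le G_o(m)$. Together with \eqref{eq:excess}, we obtain
\[
t_j(c_j-c_o)\le t_j\,mP_{oj}+(1-t_j)\big(mP_{oj}+G_o(m)\big)=mP_{oj}+(1-t_j)\,G_o(m). \qedhere
\]
\end{proof}

\begin{lemma} \label{lem:smooth}
Let $w$ be drawn from a citizen lottery for $a$. For every $o\in C$,
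\[
\E[c_w]\;\le\; c_o+\gamma\,d(a,o)+\beta\,G_o(d(a,o)).
\]
\end{lemma}

\begin{proof}
Divide \eqref{eq:pair} by $t_j$, and average the bounds of Lemma~\ref{lem:pair} with the weights $p$. The coefficient of $m$ is the left-hand side of \eqref{eq:lp1} for $i=o$. The coefficient of $G_o(m)$ is the left-hand side of \eqref{eq:lp2}.
\end{proof}

We can now prove the first part of Theorem~\ref{thm:main}. Let $o$ minimize the cost within $C_0$, and let $m=d(a,o)$. If $c_o=0$, then almost surely $m=0$ and $G_o(m)=0$, so the distortion is $1$. Assume that $c_o>0$. We claim that for every location of $a$, the distortion, averaged over the lottery, is at most
\begin{equation} \label{eq:conditional}
1+\frac{\gamma m+\beta\,G_o(m)}{c_o}.
\end{equation}

If $c_a\ge c_o$, then $o$ is the best candidate, and the claim is Lemma~\ref{lem:smooth}. Otherwise, $a$ is the best candidate, and Lemma~\ref{lem:smooth} with $a$ in place of $o$ gives $\E[c_w]\le c_a+\beta G_a(0)$. Recall that $G_a(0)\le2c_a$. Hence, the distortion is $1$ if $c_a=0$. If $c_a>0$, then
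\[
\frac{G_a(0)}{c_a}\;\le\;\frac{G_a(0)+2(c_o-c_a)}{c_o}\;\le\;\frac{G_o(0)+4m}{c_o}\;\le\;\frac{G_o(m)+5m}{c_o},
\]
where we used $0<c_o-c_a\le m$ and the first two parts of Lemma~\ref{lem:facts}. Since $5\beta<\gamma$, the claim follows.

Finally, $o$ does not depend on the draw $a\sim q$. Thus $\E[m]=c_o$, and $\E[G_o(m)]\le c_o$ by the third part of Lemma~\ref{lem:facts}. The expectation of \eqref{eq:conditional} is therefore at most $1+\gamma+\beta=(1+\sqrt7)/2$.

\subsubsection{Proof of Lemma~\ref{lem:exists}} \label{sec:exists}

Suppose that no distribution on $J\cup\{a\}$ satisfies \eqref{eq:lp1} and \eqref{eq:lp2}. By the minimax theorem, some non-negative combination of the constraints is strictly violated by every point mass $p$. Let $\mu_i\ge0$ be the multipliers of the constraints \eqref{eq:lp1}, and let $z\ge0$ be that of \eqref{eq:lp2}.

The point mass on $a$ satisfies \eqref{eq:lp2}, so the $\mu_i$ are not all zero. Scale the multipliers so that $\sum_i\mu_i=1$, and write $F=\gamma+\beta z$. The violations read
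\begin{align}
F&<\sum_{i\in C}\mu_it_i, \label{eq:dual1}\\
(F+z)\,t_j&<z+\sum_{i\in C}\mu_iP_{ij}\qquad\text{for all }j\in J. \label{eq:dual2}
\end{align}

Let $\zeta=\sum_{i\notin J}\mu_i$. Because $t_i<\frac12$ outside $J$, Inequality~\eqref{eq:dual1} gives $\sum_{j\in J}\mu_jt_j>F-\zeta/2>0$. In particular, $\mu$ has positive mass on $J$. Because $P_{ij}+P_{ji}\le1$, we also have
\[
\sum_{j\in J}\sum_{i\in C}\mu_i\mu_jP_{ij}\;\le\;\frac{(1-\zeta)^2}{2}+\zeta(1-\zeta)\;=\;\frac{1-\zeta^2}{2}.
\]
Multiplying \eqref{eq:dual2} by $\mu_j$ and summing over $j\in J$ therefore shows that
\[
\Delta:=(F+z)\Big(F-\frac\zeta2\Big)-(1-\zeta)z-\frac{1-\zeta^2}{2}\;<\;0 .
\]

Our constants satisfy $\gamma^2=\frac47$, $\gamma(1+2\beta)=\frac67$, and $\beta(1+\beta)=\frac1{14}$. Hence $F^2+zF-z-\frac12=\frac{(z-1)^2}{14}$. Moreover, $z-F=\gamma(z-1)+(1-\beta-\gamma)z$. Substituting,
\[
\Delta=\frac{(z-1)^2}{14}+\frac{\zeta(z-F)}{2}+\frac{\zeta^2}{2}
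=\frac12\Big(\zeta+\frac{z-1}{\sqrt7}\Big)^2+\frac{1-\beta-\gamma}{2}\,z\zeta\;\ge\;0,
\]
since $\beta+\gamma<1$. This is a contradiction. \qed

\subsection{The Lower Bound} \label{sec:lower}

We construct one profile together with many consistent metrics. Ordinary voters are at distance $2$ from each other, so electing one of them costs about $2$. In addition, there is a set $S$ of special locations, and each metric makes a different member of $S$ cost only $5/4$. The set $S$ consists of four blocks, and every voter ranks one block below all of her fellow voters. This allows that block to be very far from her, which raises the average cost of a special location to about $2$ as well. We first treat $S$ as a fixed slate, and then make it part of the population.

Fix a large integer $k$. Let $V$ and $S$ be two disjoint copies of $\ZZ_4\times\ZZ_k$, and let $S_i=\{i\}\times\ZZ_k\subseteq S$. The voter $v=(i,s)\in V$ has the ranking
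\begin{equation} \label{eq:ranking}
v\;\succ\;S_i\;\succ\;S_{i+1}\;\succ\;S_{i+2}\;\succ\;V\setminus\{v\}\;\succ\;S_{i+3}.
\end{equation}
She orders each block by second coordinate, as $s,s+1,\ldots,s+k-1$, and she orders $V\setminus\{v\}$ in any fixed way. Candidates who share a location are always ranked by their index.

\begin{definition} \label{def:metric}
For $o\in S_g$, the distances $d^o$ between distinct points of $V\cup S$ are as follows.
\begin{enumerate}
\item Two points of $V$ are at distance $2$.
\item Two points of $S$ are at distance $3$ if exactly one of them is in $S_{g+1}$, and at distance $2$ otherwise.
\item For $v=(i,s)\in V$ and $j\in S$, the distance is given by the table below, where $\chi=\one[o\succ_v j]$.
\[
\begin{array}{l|cccc}
 & j\in S_g & j\in S_{g+1} & j\in S_{g+2} & j\in S_{g+3}\\ \hline
i=g   & 1+\chi & 2 & 2 & 3\\
i=g+1 & 2+\chi & 2 & 2 & 2\\
i=g+2 & 1+\chi & 4 & 1 & 1\\
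i=g+3 & 1+\chi & 2 & 3 & 1
\end{array}
\]
\end{enumerate}
\end{definition}

\begin{proposition} \label{prop:metric}
Each $d^o$ is a metric, and the rankings \eqref{eq:ranking} are consistent with it.
\end{proposition}

\begin{proof}
Triangles inside $V$ or inside $S$ have all sides in $\{2,3\}$. The distances from $V$ to a point $j\in S$ lie in $\{2,4\}$ if $j\in S_{g+1}$, and in $\{1,2,3\}$ otherwise. Two numbers from the same one of these sets differ by at most $2$ and sum to at least $2$. Two numbers from different sets differ by at most $3$ and sum to at least $3$. This verifies all remaining triangles.

For consistency, read row $i$ cyclically, starting from the column of $S_i$, and insert the value $2$ for $V\setminus\{v\}$ before the last entry. The four resulting sequences are
\[
(1+\chi,2,2,2,3),\quad(2,2,2,2,2+\chi),\quad(1,1,1+\chi,2,4),\quad(1,1+\chi,2,2,3).
\]
Each is non-decreasing, and $\chi$ is non-decreasing along the voter's order of $S_g$.
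\end{proof}

Let $\bar c^{\,o}(x)$ be the average of $d^o(v,x)$ over $v\in V$.

\begin{lemma} \label{lem:costs}
For every $o\in S$, we have $\bar c^{\,o}(o)=5/4$. For every $x\in V\cup S$, the average of $\bar c^{\,o}(x)$ over $o\in S$ is at least $2-\frac1{2k}$.
\end{lemma}

\begin{proof}
The first claim is the average of the first column with $\chi=0$. If $x\in V$, then $\bar c^{\,o}(x)=2(1-\frac1{4k})$ for all $o$. If $x\in S$, and $o$ and $v$ are uniformly random, then all 16 cells of the table are equally likely. Conditioned on the first column, $\chi$ has mean $\frac{k-1}{2k}$, because the position of $x$ in its block is uniform. So the average is $\frac1{16}\big(30+4\cdot\frac{k-1}{2k}\big)=2-\frac1{8k}$.
\end{proof}

For hybrid elections, let $q$ be uniform on $V$, and let $C_0=S$. Neither the draw of the citizen nor the ballots depend on $o$, so neither does the distribution of the winner. By Lemma~\ref{lem:costs}, there is an $o$ for which the expected distortion under $d^o$ is at least $\frac45(2-\frac1{2k})$. This tends to $8/5$.

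For fully representative elections, the points of $S$ need positive mass. They then cast ballots, and these could reveal $o$, however small their mass. We conceal them by adding a few remote voters, who cast the ballots that $S$ would have cast under all the other metrics.

Fix a small $\epsilon>0$. Add to the space an interval $Z$, each of whose points is at distance $4$ from every other point. This extends each $d^o$ to a metric on $\Omega=V\cup S\cup Z$. Let $q$ spread mass $1-\epsilon$ uniformly over $V$, put mass $\epsilon/|S|^2$ on each point of $S$, and spread the remainder uniformly over $Z$. This distribution does not depend on $o$.

For $j,o'\in S$, let $\pi_{j,o'}$ be a fixed ranking of $V\cup S$ by non-decreasing $d^{o'}(j,\cdot)$, followed by $Z$ in its natural order. Under the metric $d^o$, the ballots are as follows.
\begin{itemize}
\item The voters in $V$ use \eqref{eq:ranking}, followed by $Z$ in its natural order.
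\item The voters at $j\in S$ use $\pi_{j,o}$.
\item $Z$ is cut into $|S|(|S|-1)$ intervals of mass $\epsilon/|S|^2$, one for each pair $(j,o')$ with $o'\ne o$. A voter in that interval uses $\pi_{j,o'}$, with her own location moved to the top.
\end{itemize}
All of these rankings are consistent with $d^o$.

Fix the locations of the $n$ candidates. The voters of $Z$ who share a location with a candidate have mass zero. So the ballots from $S\cup Z$ consist of mass $\epsilon/|S|^2$ on $\pi_{j,o'}$ for every pair $(j,o')\in S\times S$, whatever $o$ is. Therefore, the joint distribution of the candidates and the winner does not depend on $o$.

Let $\mathcal E$ be the event that every point of $S$ holds a candidate. Under $\mathcal E$ and the metric $d^o$, the best candidate costs at most $\frac54+4\epsilon$. By Lemma~\ref{lem:costs}, every location in $V\cup S$ costs at least $(1-\epsilon)(2-\frac1{2k})$ on average over $o$, and locations in $Z$ cost $4$. Hence, for some $o$, the expected distortion is at least
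\[
\Pr[\mathcal E]\cdot\frac{(1-\epsilon)\big(2-\frac1{2k}\big)}{\frac54+4\epsilon}.
\]
Choose $k$ and $\epsilon$ so that the fraction exceeds $8/5-\delta$. Since $\Pr[\mathcal E]\to1$ as $n\to\infty$, the second part of Theorem~\ref{thm:main} follows.

\section{Proof of Corollary~\ref{cor:main}} \label{sec:cor}

For the first part, designate a uniformly random one of the $n$ candidates as the citizen. Conditioned on this choice and on the locations of the other candidates, the election is a hybrid election. So Theorem~\ref{thm:main} applies.

For the second part, draw a voter $u\sim q$, let $a$ be her first choice, and draw the winner from a citizen lottery for $a$. Let $o$ be the best candidate, $r=d(u,o)$, and $m=d(a,o)$. If $a\ne o$, then $d(u,a)\le\alpha r$ by decisiveness. So $m\le(1+\alpha)r$ in all cases. The function $x\mapsto\gamma x+\beta G_o(x)$ is non-decreasing, because $G_o$ is $1$-Lipschitz and $\beta<\gamma$. As $G_o$ is non-increasing, we get
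\[
\gamma m+\beta G_o(m)\;\le\;\gamma(1+\alpha)r+\beta G_o((1+\alpha)r)\;\le\;\gamma(1+\alpha)r+\beta G_o(r).
\]
By Lemmas~\ref{lem:smooth} and~\ref{lem:facts}, the expected cost of the winner is at most $(1+\gamma+\beta+\gamma\alpha)\,c_o$, as claimed.

For the lower bound, use the metrics of Definition~\ref{def:metric} with voters $V$ and candidates $V\cup S$. The voters are $0$-decisive, and the profile does not depend on $o$. Lemma~\ref{lem:costs} again gives the bound $\frac45(2-\frac1{2k})$. \qed

\section{Proof of Proposition~\ref{prop:peer}} \label{sec:peer}

In peer selection, ballots cannot be concealed. The special locations therefore need rankings that are consistent with all of the metrics at once. We achieve this by replacing the four blocks with a single cycle.

Fix integers $0<K<k$ and $L\ge1$. Let $S=\ZZ_k$ and $V=\ZZ_k\times\{1,\ldots,L\}$, and place one agent at each point of $V\cup S$. For $v=(s,\ell)\in V$ and $j\in S$, let $\pi_v(j)=(j-s)\bmod k$. Call $j$ \emph{high} for $v$ if $\pi_v(j)<K$, and \emph{low} otherwise. Every agent ranks herself first, and continues as follows, with any remaining ties broken in a fixed way.
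\begin{itemize}
\item An agent $v\in V$ ranks $S$ by increasing $\pi_v(j)$. She inserts $V\setminus\{v\}$ between the high and the low points.
\item An agent $j\in S$ ranks $V$ by increasing $\pi_v(j)$. She inserts $S\setminus\{j\}$ between the agents for whom she is high and those for whom she is low.
\end{itemize}

For $o\in S$, we define a metric $d^o$. Distinct points within $V$, or within $S$, are at distance $2$. For $v\in V$ and $j\in S$, the distance $d^o(v,j)$ is given by the following table.
\[
\begin{array}{l|ccc}
 & \pi_v(j)\le\pi_v(o) & \pi_v(j)>\pi_v(o),\ j\text{ high} & \pi_v(j)>\pi_v(o),\ j\text{ low}\\ \hline
o\text{ high for }v & 1 & 2 & 3\\
o\text{ low for }v  & 2 & \text{(impossible)} & 4
\end{array}
\]
The rankings of $V$ are visibly consistent with $d^o$. To check the ranking of $j\in S$, let $e=(o-j)\bmod k$ and $y=\pi_v(j)+e$, so that $\pi_v(o)=y\bmod k$. If $j$ is high for $v$, the distance is $1$ for $y<K$, and $2$ otherwise. If $j$ is low for $v$, the distance is $2$ for $y<k$, it is $3$ for $k\le y<k+K$, and it is $4$ for $y\ge k+K$. Thus, the distance is non-decreasing in $\pi_v(j)$, it is at most $2$ when $j$ is high, and it is at least $2$ when $j$ is low. This is the required consistency.

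For fixed $j$, the value $1$ requires $e<K$, while the value $4$ requires $e>K$. For fixed $v$, these two values appear in different rows of the table. So any two distances between $V$ and $S$ that share an endpoint differ by at most $2$, and they sum to at least $2$. Hence $d^o$ is a metric.

Now let $k,L\to\infty$ with $1-K/k\to b$, so that the voters in $S$ have vanishing mass. The cost of $o$ under $d^o$ tends to $1+b$, and the cost of each point of $V$ tends to $2$. For fixed $j\in S$ and uniformly random $v$ and $o$, the positions $\pi_v(j)$ and $\pi_v(o)$ are independent and uniform. So the cost of $j$, averaged over $o$, tends to
\[
(1+b)+\frac{(1-b)^2}{2}+2b(1-b)+b^2\;=\;\frac32+2b-\frac{b^2}{2}.
\]
For $b=2-\sqrt3$, this equals $2$. The profile does not depend on $o$, so no rule can guarantee less than $2/(1+b)=1+1/\sqrt3$. \qed

\section{Conclusions} \label{sec:conclusions}

Adding one random citizen to an arbitrary slate allows a tournament rule to achieve expected distortion below $1.823$. This is better than sortition alone, and better than every voting rule alone. The slate itself is left untouched; it only has to be fixed independently of the draw. Even drawing the whole slate by lot cannot bring the guarantee below $8/5$.

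The gap between these bounds remains open, as does the question of whether many representative candidates permit a better guarantee than one. Our upper bound is probably not tight. It does not use the symmetry of the distances between citizens, which forces a voter who ranks the best candidate below her fellow citizens to be either close to all of them or far from that candidate. Both of our lower bounds pay for this constraint.

It would also be interesting to find a rule with a guarantee below $2$ that is as easy to explain as Borda Count, and to understand what can be achieved when the other candidates choose their positions after the citizen has been drawn.

\end{document}
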